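\documentclass[a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumerate,tikz}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\cX}{\mathcal{X}}

\title{\textbf{Linear-Time Decision and Tight Length Bounds for $k$-Path Vertex Cover Reconfiguration on Trees under Token Sliding}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set of vertices is a $k$-path vertex cover if deleting it leaves no path on $k$ vertices.
Under Token Sliding, a cover is changed by replacing one of its vertices with a neighbor outside it, and the result must again be a cover.
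For trees of order $n$, Hoang recently decided reachability between two covers in $O(kn^2)$ time and constructed sequences with an exponential bound on their length.
We decide reachability in $O(n)$ time, with $k$ part of the input and no dependence on $k$.
For every yes-instance, we find a sequence of $O(n^2+n^3/k^2)$ slides within the same time bound.
We also prove that this number of slides is optimal, up to an absolute constant, for all $n$ and all $k\geq3$.
In particular, the worst-case distance is $\Theta(n^3)$ for every fixed $k\geq3$, in contrast with the known $\Theta(n^2)$ for $k=2$.
These results answer the three questions left open by Hoang.
\end{abstract}

\section{Introduction}\label{sec:intro}

Combinatorial reconfiguration studies how the solutions of a problem are linked by elementary modifications.
Its basic questions are whether one given solution can be turned into another without passing through a non-solution, and how many modifications this takes.
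The area is surveyed by van den Heuvel~\cite{Heuvel} and Nishimura~\cite{Nishimura}.

Let $k\geq2$.
A \emph{$k$-path vertex cover} (\emph{$k$-PVC}) of a graph, a notion due to Bre\v{s}ar et al.~\cite{Bresar}, is a vertex set whose deletion leaves no path on $k$ vertices.
The complements of $2$-PVCs are the independent sets, and the complements of $3$-PVCs are the dissociation sets.
We view the vertices of a $k$-PVC as carrying one token each.
A \emph{slide} moves a token to a neighbor that has none, and it is allowed only if the tokens again form a $k$-PVC.
A succession of slides is a \emph{TS-sequence}, and two covers joined by one are \emph{reachable} from each other.

For $k=2$, deciding reachability is the Token Sliding problem for independent sets, which is $\mathsf{PSPACE}$-complete~\cite{HearnDemaine}.
Demaine et al.~\cite{Demaine} solved it on trees of order $n$ in linear time.
They also showed that $O(n^2)$ slides always suffice there and that $\Omega(n^2)$ slides may be necessary.

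The problem for general $k$ was introduced by Hoang, Suzuki and Yagita~\cite{HSY}, who proved it $\mathsf{PSPACE}$-complete and solved it on paths and cycles.
Hoang~\cite{Hoang23} then treated caterpillars for $k\geq4$.
K\v{r}i\v{s}\v{t}an and Svoboda~\cite{KS} found shortest sequences between hitting sets of any family of subtrees of a tree, but in the different model in which tokens may share a vertex; there, all covers of equal size are reachable from each other.

The closest work is the recent paper of Hoang~\cite{Hoang26} on arbitrary trees.
It characterizes reachability by the \emph{rigid} tokens, which never move, and the token counts between them.
It decides reachability in $O(kn^2)$ time and finds a TS-sequence of at most $8n^2\,3^{\lceil n/2\rceil}$ slides in $O(n^{10}3^{n/2})$ time.
It ends with three questions about every fixed $k\geq3$: whether sequences of polynomial length can be found in polynomial time, whether $O(n^2)$ slides suffice, and whether reachability can be decided in linear time.

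\subsection{Our Results}\label{sec:results}

We show that the answers are yes, no, and yes.
All implied constants in this paper are absolute; in particular, they do not depend on $k$.
Running times refer to a random-access machine with unit-cost arithmetic on words of $O(\log n)$ bits.

\begin{theorem}\label{thm:decision}
Given an integer $k\geq2$, a tree $T$ of order $n$, and $k$-PVCs $S$ and $S'$ of $T$, one can decide in $O(n)$ time whether $S'$ is reachable from $S$.
\end{theorem}

\begin{theorem}\label{thm:construction}
For every yes-instance of Theorem~\ref{thm:decision}, a TS-sequence from $S$ to $S'$ with $O(n^2+n^3/k^2)$ slides can be output, as a list of slides, in $O(n^2+n^3/k^2)$ time.
\end{theorem}

\begin{theorem}\label{thm:lower}
For all $k\geq3$ and $n\geq4$, some tree of order at most $n$ and maximum degree at most four has two $k$-PVCs that are reachable from each other, but only by TS-sequences with $\Omega(n^2+n^3/k^2)$ slides.
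\end{theorem}

Thus, the largest distance between reachable covers is $\Theta(n^2+n^3/k^2)$ throughout the range $k\geq3$.
It is cubic for fixed $k$, and quadratic exactly when $k=\Omega(\sqrt n)$.
For $k=2$, the quadratic bound of Demaine et al.\ is better than Theorem~\ref{thm:construction}, so the hypothesis $k\geq3$ in Theorem~\ref{thm:lower} is needed.
By taking complements, the case $k=3$ gives linear-time decision and the tight bound $\Theta(n^3)$ for sliding dissociation sets on trees.

The proofs have three main ingredients.
\begin{itemize}
\item We partition a rooted tree into stars and define \emph{tidy} covers, which miss at most one vertex of each star.
A tidy cover with $t$ tokens can be adapted to an adjacent root with $O(t)$ slides (Lemma~\ref{lem:reroot}).
Moreover, at most $n/k$ tokens are locally blocked, and $O(n/k)$ tokens per component suffice to free all those that can be freed.
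\item We encode the state of one side of an edge by a single integer, its \emph{level}.
The permanently blocked tokens are determined by the greatest solution of a monotone system of equations on the levels (Theorem~\ref{thm:fixed}).
We solve the system on a tree with $O(n/k)$ nodes, spending $O(k)$ amortized time per node.
\item For $k\geq3$, there is a gadget that retains a token whenever another token passes through it in one direction, and that can return this token afterwards.
Two chains of such gadgets force a growing supply of tokens to travel back and forth along a long path.
\end{itemize}

We take several ideas from Hoang~\cite{Hoang26}: the slide test, the recurrence for the numbers $c$ and $\tau$, the transfer of tokens between branches through their common root, and the simulation of slides in a larger cover.
The scheme of releasing tokens one at a time comes from Demaine et al.~\cite{Demaine} and is also used in~\cite{Hoang26}.
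Our characterization of reachability is a variant of the one in~\cite{Hoang26} (Remark~\ref{rem:rigid}); we prove it again because we need a quantitative proof.
The decision algorithm uses the standard long-path decomposition of a tree; see, for example,~\cite{BFC}.
None of our proofs relies on a cited result.

Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:char} develops tidy covers and the characterization.
Sections~\ref{sec:algorithm}, \ref{sec:construction} and~\ref{sec:lower} prove Theorems~\ref{thm:decision}, \ref{thm:construction} and~\ref{thm:lower}, respectively, and Section~\ref{sec:conclusion} concludes.

\section{Preliminaries}\label{sec:prelim}

This section recalls the test for a legal slide, bounds the number of tokens that are locally blocked, and introduces the function that combines levels.

\subsection{Graph Notation}

The letter $T$ denotes a tree of order $n$, and $N(u)$ is the set of neighbors of $u$.
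All values $k>n$ define the same covers, so the algorithms may assume $k\leq n+1$.
We identify a subtree $P$ with its vertex set and write $(P,r)$ for $P$ rooted at $r$.
In a rooted tree, $P_u$ consists of $u$ and its descendants and is rooted at $u$.
The \emph{branches} at $r$ are the subtrees $P_y$ for the children $y$ of $r$.
We abbreviate $S\cup\{v\}$ and $S\setminus\{v\}$ to $S+v$ and $S-v$.
The bracket $[\,\cdot\,]$ is $1$ if the enclosed statement holds and $0$ otherwise.

Collections of numbers are always multisets, and $\max\emptyset=0$.
A multiset $A$ of nonnegative integers \emph{fits} if its two largest members, padded with zeros if necessary, sum to at most $k-2$.
Its \emph{deficiency} $\delta(A)$ is the least number of members that must be deleted to make it fit.
Deleting the $\delta(A)$ largest members achieves this.
Removing or decreasing a member never increases the deficiency.

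\subsection{Token Sliding on \texorpdfstring{$k$}{k}-PVCs}

A \emph{configuration} of a subtree $P$ is a $k$-PVC $S$ of $P$.
The vertices of $S$ are \emph{occupied}, and those of $P\setminus S$ are \emph{holes}.
We name a token by the vertex that it occupies.
Slides are reversible.
If a set $B\subseteq S$ is kept occupied, the components of $P-B$ can be reconfigured independently, because a path avoiding $B$ lies in one of them.
We use this fact without comment.

For adjacent $y,v\in P$, the \emph{value} $\eps_S(y,v)$ of $y$ at $v$ is the largest number of vertices on a path of holes that starts at $y$ and avoids $v$; it is $0$ if $y\in S$.
In a configuration, all values are at most $k-1$.
A path through $v$ uses at most two neighbors of $v$, which gives the following tests~\cite{Hoang26}.
\begin{itemize}
\item A set is a configuration if and only if the values at each of its holes fit.
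\item For a token $v$ of a configuration $S$, the set $S-v$ is a configuration if and only if the values at $v$ fit.
\item A token $v$ can slide to an adjacent hole $z$ if and only if the values at $v$, other than that of $z$, fit.
\end{itemize}

A token is \emph{locked} if the values at it have deficiency at least two.
A locked token cannot slide, and hence a token that has just arrived is not locked.
A vertex is \emph{jammed} if it carries a locked token in every configuration of $P$ reachable from $S$.
The set of jammed vertices is denoted by $J_P(S)$, or by $J(S)$ when $P=T$.
It is the same for all configurations reachable from $S$.

\begin{lemma}\label{lem:few-locked}
A configuration of $T$ has at most $n/k$ locked tokens.
\end{lemma}

\begin{proof}
We give each locked token its own path on $k$ vertices.
Root $T$ anywhere.
If $v$ is locked, the values of its children at $v$ do not fit.
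Hence, $v$ lies on a path on $k$ vertices whose other vertices are holes with $v$ as their nearest occupied ancestor.
The paths of different tokens are disjoint.
\end{proof}

\subsection{A Function on Multisets}

Let $X$ be a multiset of integers, and let $A$ be the multiset of their residues in $\{0,\dots,k-1\}$.
We define
\[
\Phi(X)=k\sum_{x\in X}\lfloor x/k\rfloor+
\begin{cases}
1+\max A,&\text{if $A$ fits},\\
k\,\delta(A),&\text{otherwise}.
\end{cases}
\]
For computations, write each member as $x=kq+\rho$ with $-k/2-1<\rho\leq k/2-1$, and call $\rho$ its \emph{remainder}.
Pad $X$ with two zeros.
Let $Q$ be the sum of the quotients $q$, let $a$ be the largest remainder, and let $b\leq b'$ be the two smallest remainders.
The tuple $(Q,a,b,b')$ is the \emph{summary} of $X$.
The summary of a union is obtained from the summaries of its two parts in constant time.

\begin{lemma}\label{lem:phi}
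The function $\Phi$ has the following properties.
\begin{enumerate}[(a)]
\item It is nondecreasing in each member, it grows by $k$ when a member grows by $k$, and it ignores members equal to zero.
\item If all members of $X$ lie in $\{0,\dots,k-1\}$ and $\delta(X)\leq1$, then $\Phi(X)\leq k$.
\item The summary of $X$ determines $\Phi(X)$ in constant time, and $|\Phi(X)-kQ|\leq k$.
\end{enumerate}
\end{lemma}

\begin{proof}
We check monotonicity and derive a formula for (c); the other assertions follow from the definition.
Increase one member by one.
If its residue increases, $\Phi$ does not decrease, since $1+\max A<k$ whenever $A$ fits.
Otherwise, the residue changes from $k-1$ to $0$.
The number $k-1$ belongs to no fitting multiset, while $0$ can be added to any.
So $\delta(A)$ drops by exactly one, and the first term of $\Phi$ compensates by growing by $k$.

Call a residue \emph{big} if it exceeds $(k-2)/2$, that is, if the remainder is negative.
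The residues that are not big fit together, and no two big ones fit together.
Consequently,
\begin{equation}\label{eq:big}
\delta(A)=(\text{number of big residues})-[\,a+b\leq-2\,].
\end{equation}
The sum of the numbers $\lfloor x/k\rfloor$ is $Q$ minus the number of big residues.
Substitution gives
\[
\Phi(X)=\begin{cases}
kQ+a+1,&b=0,\\
kQ+b+1,&a+b\leq-2\text{ and }b'=0,\\
kQ-k,&a+b\leq-2\text{ and }b'<0,\\
kQ,&\text{otherwise}.
\end{cases}
\]
This proves (c).
\end{proof}

\section{Characterization of Reachability}\label{sec:char}

We introduce tidy configurations, show that they minimize the value of the root, and explain how to change the root.
It follows that every configuration can be made tidy between its jammed vertices.

\subsection{Tidy Configurations}

For a rooted tree $(P,r)$, define from the leaves upwards
\[
\delta(u)=\delta\bigl(\{\tau(y):y\text{ a child of }u\}\bigr),\qquad
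\tau(u)=\begin{cases}1+\max_y\tau(y),&\delta(u)=0,\\0,&\delta(u)>0,\end{cases}\qquad
c(u)=\sum_{w\in P_u}\delta(w).
\]
This is the recurrence of Hoang~\cite{Hoang26}.
Note that $0\leq\tau(u)\leq k-1$.
Order the children of $u$ by decreasing $\tau$, breaking ties by a fixed order of the vertices, and call the first $\delta(u)$ of them \emph{tall}.
By~\eqref{eq:big}, a tall vertex $y$ has $\tau(y)>(k-2)/2$.
In particular, $\delta(y)=0$, and $y$ has no tall children.

A \emph{cell} consists of a vertex $u$ that is not tall together with its tall children.
Its \emph{gap} is its last tall child, or $u$ itself if there is none.
The cells partition $P$ into $|P|-c(r)$ stars, and contracting them gives a rooted tree of cells.
An \emph{ideal} is a possibly empty set $\cX$ of cells that contains the parent of each of its nonroot members.
For an ideal $\cX$, the set
\[
S(\cX)=P\setminus\{\text{the gaps of the cells outside }\cX\}
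\]
is called \emph{tidy}, and the cells of $\cX$ are its \emph{full} cells.
Its \emph{slack} is $|\cX|=|S(\cX)|-c(r)$.

A branch $P_y$ has the same cells as in $P$, except that a tall child $y$ forms a cell by itself in $P_y$.
In that case, a tidy set of $P_y$ has positive slack exactly when it contains $y$.
Hence, $S$ is tidy if and only if its restrictions to all branches are tidy and one of the following holds, where the slack of a child means the slack in its branch.
\begin{enumerate}[(T1)]
\item The root and all its tall children are occupied.
\item Every child that is not tall has slack zero. If $\delta(r)=0$, then $r$ is a hole. If $\delta(r)>0$, then $r$ is occupied, the last tall child has slack zero, and the other tall children have slack one.
\end{enumerate}
The slack of $S$ is positive in case (T1) and zero in case (T2).
We write $\eps_S(u)$ for the largest number of vertices on a path of holes in $P_u$ starting at $u$.

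\begin{lemma}\label{lem:tidy}
Let $S$ be tidy in $(P,r)$.
\begin{enumerate}[(a)]
\item The set $S$ is a configuration. Moreover, $\eps_S(r)=\tau(r)$ if its slack is zero, and $\eps_S(r)=0$ otherwise.
\item The values at $r$ have deficiency at most one, and they fit in case (T1).
\item If $z$ and $z'$ lie in full cells, then $S-z$ and $S-z'$ are configurations joined by fewer than $|S|$ slides.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (a) and (b) by induction on $|P|$.
Every child $y$ has value $\tau(y)$ or $0$ at $r$.
All tall children have value $0$ in case (T1), and all but the last do in case (T2).
This gives (b).
If $r$ is occupied, (a) follows at once.
If $r$ is a hole, the values at $r$ are the numbers $\tau(y)$; they fit, and $\eps_S(r)=\tau(r)$.

For (c), the restriction of $S$ to $P_z$ satisfies (T1), and the parent of $z$, if any, is occupied.
So the values at $z$ fit, and $S-z$ is a configuration.
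The union of the full cells is a connected subset of $S$, and we move the missing vertex along the path from $z$ to $z'$.
\end{proof}

\begin{lemma}\label{lem:join}
Two tidy sets of $(P,r)$ with $t$ tokens each are joined by at most $t^2$ slides.
\end{lemma}

\begin{proof}
We exchange one full cell at a time.
Let $\cX\neq\cX'$ be the two ideals, which have the same size.
Choose a cell $C'\in\cX'\setminus\cX$ of least depth and a cell $C\in\cX\setminus\cX'$ of greatest depth.
Both $\cX+C'$ and $\cX+C'-C$ are ideals.
The sets $S(\cX)$ and $S(\cX+C'-C)$ arise from $S(\cX+C')$ by deleting one gap each, so at most $t$ slides join them by Lemma~\ref{lem:tidy}(c).
At most $|\cX|\leq t$ exchanges are needed.
\end{proof}

\subsection{Levels}

For a configuration $S$ of $(P,r)$, the \emph{level} of $u$ is
\[
\lambda_S(u)=\tau(u)-k\bigl(|S\cap P_u|-c(u)\bigr).
\]
It depends on $S$ only through the number of tokens in $P_u$.
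The recurrence for $c$ and $\tau$ becomes
\begin{equation}\label{eq:level}
\lambda_S(u)=\Phi\bigl(\{\lambda_S(y):y\text{ a child of }u\}\bigr)-k[u\in S].
\end{equation}
We call $S$ \emph{sound} in $(P,r)$ if $\lambda_S(u)\leq\eps_S(u)$ for every $u\in P$.

\begin{lemma}\label{lem:sound}
Tidy sets are sound, and slides preserve soundness.
Consequently, if $S$ is tidy in $(P,r)$, then $\eps_S(r)=\max(\lambda_S(r),0)\leq\eps_{S'}(r)$ for every $S'$ reachable from $S$.
\end{lemma}

\begin{proof}
We use Lemma~\ref{lem:tidy}(a) for tidy sets and induction from the leaves for slides.
A tidy set restricts to a tidy set of each $P_u$, so $\eps_S(u)=\max(\lambda_S(u),0)$.
Now let $S'$ arise from a sound $S$ by one slide, and suppose that the inequality holds in $S'$ for the children of $u$.
Let $A$ be the multiset of their values at $u$ in $S'$.
By~\eqref{eq:level}, $\lambda_{S'}(u)\leq\Phi(A)-k[u\in S']$.
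\begin{itemize}
\item \textbf{Case 1: $u\notin S'$.} Then $A$ fits, and $\Phi(A)=\eps_{S'}(u)$.
\item \textbf{Case 2: $u\in S'\setminus S$.} The token $u$ is not locked, so $\Phi(A)\leq k$ and $\lambda_{S'}(u)\leq0$.
\item \textbf{Case 3: $u\in S'\cap S$.} The number of tokens in $P_u$ is unchanged, so $\lambda_{S'}(u)=\lambda_S(u)\leq0$.\qedhere
\end{itemize}
\end{proof}

\subsection{Changing the Root}

We first assemble tidy branches into a tidy set.

\begin{lemma}\label{lem:assemble}
Let $S$ be a configuration of $(P,r)$ whose restrictions to all branches are tidy, and suppose that $r$ does not carry a locked token.
Then $S$ reaches a tidy set in at most $5|S|$ slides.
If $r$ is occupied at the start, it is occupied at the end.
\end{lemma}

\begin{proof}
We transfer at most two tokens to tall children.
When $r$ is a hole and a child $y$ has positive slack, we can \emph{draw from} $y$ as follows.
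Slide $y$ to $r$, and then move the new hole from $y$ to the gap of a deepest full cell of $P_y$.
By Lemma~\ref{lem:tidy}(c), this is legal and takes at most $|S|$ slides.
The branch is again tidy, with its slack reduced by one.
The new token on $r$ is not locked, since the values of the other children have not changed.

Suppose that $r$ is initially a hole.
If all children have slack zero, their values $\tau(y)$ fit, and (T2) holds.
Otherwise, we draw from a child with positive slack.

Now $r$ carries a token that is not locked.
Call a tall child \emph{empty} if its slack is zero.
The value of an empty child is big, so at most two children are empty.
If none is, (T1) holds.
Otherwise, the first empty child $y$ has the largest value at $r$, so the token $r$ can slide to $y$.
The branch $P_y$ becomes tidy with slack one, and $r$ becomes a hole.
\begin{itemize}
\item \textbf{Case 1: some child is tall with slack at least two, or is not tall and has positive slack.}
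We draw from that child.
The number of empty children has decreased, and we repeat.
\item \textbf{Case 2: there is no such child.}
The values at the hole $r$ fit, so at least $\delta(r)$ children have positive slack.
Hence, all tall children have slack one and all other children have slack zero.
Drawing from the last tall child gives (T2).
\end{itemize}
In total, we use at most three draws and two other slides.
\end{proof}

\begin{lemma}\label{lem:reroot}
Let $S$ be tidy in $(P,r)$, and let $r'$ be a child of $r$.
Then $S$ reaches a tidy set of $(P,r')$ in $O(|S|)$ slides, unless $S$ has slack zero and $r'\in J_P(S)$.
\end{lemma}

\begin{proof}
We make the side $R=P\setminus P_{r'}$, rooted at $r$, tidy and then assemble at $r'$.
The subtrees of the children of $r'$ are already tidy, and we leave them untouched in the following four cases.
By Lemma~\ref{lem:tidy}(b), their values at $r'$ have deficiency at most one, and $r$ is not locked within $R$.
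\begin{itemize}
\item \textbf{Case 1: $r$ is a hole.}
Then $S$ satisfies (T2) with $\delta(r)=0$, and so does $S\cap R$ in $R$.
\item \textbf{Case 2: $r$ and $r'$ are occupied.}
Apply Lemma~\ref{lem:assemble} in $R$.
It leaves $r$ occupied, so $r'$ is not locked.
\item \textbf{Case 3: $r$ is occupied, $r'$ is a hole, and the other values at $r$ fit.}
Slide $r$ to $r'$ and apply Lemma~\ref{lem:assemble} in $R$.
The values of the children of $r'$ fit because $r'$ was a hole, so $r'$ is not locked.
\item \textbf{Case 4: $r$ is occupied, $r'$ is a hole, and the other values at $r$ do not fit.}
Then $S$ satisfies (T2) with $d=\delta(r)>0$.
The child $r'$ is not tall: the first $d-1$ tall children are occupied, and the values other than that of the last one fit.
In $R$, the numbers $\tau(y)$ of the children after the first $d-1$ still do not fit.
So $r$ has the same $d$ tall children in $R$, and $S\cap R$ satisfies (T2).
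\end{itemize}
All branches of $(P,r')$ are now tidy, and Lemma~\ref{lem:assemble} finishes the proof unless $r'$ carries a locked token.
This can happen only in Case~1, where the slack is zero.
Then, by Lemma~\ref{lem:sound}, no value at $r'$ falls below its present size as long as $r'$ is occupied.
So $r'$ stays locked forever.
\end{proof}

\subsection{The Characterization}\label{sec:release}

Fix a configuration $S$ of $T$ and write $\eps=\eps_S$.
Let $x$ assign an integer to each ordered pair of adjacent vertices.
A token $u\in S$ is \emph{closed under $x$} if
\[
\delta\bigl(\{\max(x(y,u),0):y\in N(u)\}\bigr)\geq2.
\]
For $B\subseteq S$, define, by induction on the order of the side of $u$,
\begin{equation}\label{eq:xB}
x_B(u,v)=\begin{cases}
0,&u\in B,\\
\Phi\bigl(\{x_B(y,u):y\in N(u)-v\}\bigr)-k[u\in S],&u\notin B.
\end{cases}
\end{equation}
If $u$ lies in the component $P$ of $T-B$, then by~\eqref{eq:level}, $x_B(u,v)$ is the level of $u$ for $S\cap P$, where $P$ is rooted at $v$ if $v\in P$ and at $u$ otherwise.
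Taking $B=S$ gives $x_S=\eps$.
An upward and a downward pass over $T$, with prefix and suffix summaries at each vertex, compute $x_B$ in $O(n)$ time.

We call $B\subseteq S$ \emph{admissible} if, for each component $P$ of $T-B$, the set $J_P(S\cap P)$ is empty and $S\cap P$ reaches a tidy set within $P$ for some root.
By Lemma~\ref{lem:reroot}, it then reaches a tidy set for every root, and by Lemma~\ref{lem:sound}, it is sound for every root.
The set $B=S$ is admissible: an empty configuration is tidy, by induction using (T2) and Lemma~\ref{lem:tidy}(a).

\begin{lemma}\label{lem:release}
Let $B\subseteq S$.
\begin{enumerate}[(a)]
\item If $B$ is admissible, then $x_B\leq\eps$ and $J(S)\subseteq B$. Moreover, for each $v\in B$, slides that keep $B$ occupied can make the values at $v$ equal to the numbers $\max(x_B(y,v),0)$.
\item If $B$ is admissible and $v\in B$ is not closed under $x_B$, then $B-v$ is admissible.
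\item If $x_B\leq\eps$ and all tokens of $B$ are closed under $x_B$, then $B\subseteq J(S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work in the components of $T-B$, noting that the values at a vertex of a component are unaffected by what lies beyond $B$.
\begin{enumerate}[(a)]
\item Soundness for every root gives $x_B\leq\eps$.
A vertex that is not jammed in its component is not jammed in $T$.
For the last assertion, make each component adjacent to $v$ tidy with the neighbor of $v$ as its root, and use Lemma~\ref{lem:sound}.
\item After the slides in (a), the token $v$ is not locked.
Apply Lemma~\ref{lem:assemble} to the component of $T-(B-v)$ containing $v$, rooted at $v$.
In this component, $v$ is not jammed, and neither is any other vertex, by the admissibility of $B$.
We call this operation \emph{releasing} $v$.
\item Let $v\in B$, and let $y$ be a neighbor of $v$ in a component $P$ of $T-B$.
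The inequality $x_B\leq\eps$ says in particular that $S\cap P$ is sound in $(P,y)$.
As long as no token of $B$ has moved, $P$ stays sound and keeps its number of tokens, so the value of $y$ at $v$ stays at least $x_B(y,v)$.
Thus, all tokens of $B$ stay locked, and none can be the first to move.\qedhere
\end{enumerate}
\end{proof}

\begin{theorem}\label{thm:char}
For every configuration $S$ of $T$, the set $J(S)$ is admissible.
A configuration $S'$ is reachable from $S$ if and only if $J(S')=J(S)$ and $|S'\cap P|=|S\cap P|$ for every component $P$ of $T-J(S)$.
\end{theorem}

\begin{proof}
We start with $B=S$ and release tokens until all remaining ones are closed under $x_B$.
By Lemma~\ref{lem:release}, the final set is admissible and equals $J(S)$.
The two conditions are necessary because jammed tokens never move.
If they hold, then $S\cap P$ and $S'\cap P$ reach tidy sets of equal size for a common root of $P$, and Lemma~\ref{lem:join} joins these sets.
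\end{proof}

\begin{remark}\label{rem:rigid}
The rigid tokens of~\cite{Hoang26} are the jammed tokens together with those in the components of $T-J(S)$ that have no hole.
Indeed, let $P$ be a component with a hole, let $r\in P$, and reach a tidy set $S(\cX)$ of $(P,r)$.
There is a cell $C\notin\cX$ such that $\cX+C$ is an ideal, and Lemma~\ref{lem:tidy}(c) joins $S(\cX)$ to $S(\cX+C)-r$.
So $r$ can be vacated.
The next section therefore also finds the rigid tokens in linear time.
\end{remark}

\section{Algorithm for Trees}\label{sec:algorithm}

It remains to compute $J(S)$ in linear time.
We describe this set by a system of equations, study how a subtree responds to the level that enters it, and tabulate short initial parts of these responses.
The configuration $S$ is fixed throughout.

\subsection{A System of Equations}

An \emph{assignment} is an integer function $x\leq\eps$ on the ordered pairs of adjacent vertices.
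Define
\[
\Gamma x(u,v)=\begin{cases}
0,&\text{if $u$ is a token closed under $x$},\\
\Phi\bigl(\{x(y,u):y\in N(u)-v\}\bigr)-k[u\in S],&\text{otherwise}.
\end{cases}
\]
For a token $u$ that is not closed, Lemma~\ref{lem:phi}(a,b) gives $\Gamma x(u,v)\leq0$.
For a hole $u$, monotonicity gives $\Gamma x(u,v)\leq\eps(u,v)$.
So $\Gamma x$ is again an assignment.
A closed token stays closed when $x$ increases, and hence $\Gamma$ is monotone.

The iterates $\eps\geq\Gamma\eps\geq\Gamma^2\eps\geq\cdots$ are bounded below at each pair $(u,v)$, by induction on the order of the side of $u$.
They therefore stabilize at a solution $x^*$ of $x=\Gamma x$.
By monotonicity, $x^*$ dominates every assignment with $x\leq\Gamma x$; in particular, it is the greatest solution.

\begin{theorem}\label{thm:fixed}
The tokens closed under $x^*$ are exactly those of $J(S)$.
\end{theorem}

\begin{proof}
We show that each of the two sets contains the other.
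Let $B$ be the set of tokens closed under $x^*$, and let $J=J(S)$.
Then $x^*=x_B$, so $B\subseteq J$ by Lemma~\ref{lem:release}(c).

By Theorem~\ref{thm:char} and Lemma~\ref{lem:release}(a), $x_J$ is an assignment under which every token of $J$ is closed.
Let $v\in S\setminus J$ lie in the component $P$ of $T-J$.
Follow a TS-sequence until $v$ first fails to carry a locked token.
This token has not yet moved, so the branches of $(P,v)$ have their original token counts.
By soundness, the values at $v$ at this moment are at least the numbers $x_J(y,v)$.
Hence, $v$ is not closed under $x_J$.
It follows that $x_J=\Gamma x_J$, so $x_J\leq x^*$ and $J\subseteq B$.
\end{proof}

\subsection{Responses of Rooted Subtrees}

Root $T$ at a vertex $r$, and let $p(u)$ be the parent of $u$; we regard $p(r)$ as an extra occupied vertex.
For a vertex $u$ and an integer $z\leq\eps(p(u),u)$, set $x(p(u),u)=z$ and keep only the equations for the pairs whose first vertex lies in $T_u$.
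As above, this subsystem has a greatest solution, which is nondecreasing in the \emph{input} $z$.
Let the \emph{response} $F_u(z)$ be its entry $x(u,p(u))$, and let $J_u(z)$ be its set of closed tokens in $T_u$.
Then $J(S)=J_r(0)$.

For each child $y$ of $u$, write $o_y=x(u,y)$ and $g_y=x(y,u)$.
The greatest solution on $T_u$ restricts to the greatest solution on $T_y$ with input $o_y$.
Otherwise, substituting the latter would give a larger assignment with $x\leq\Gamma x$.
Conversely, every solution of the \emph{local system}
\begin{equation}\label{eq:local}
o_y=\Gamma x(u,y),\qquad g_y=F_y(o_y)\qquad\text{for all children $y$ of $u$}
\end{equation}
extends to a solution on $T_u$.
So the greatest solution of~\eqref{eq:local} determines $F_u(z)$.
The set $J_u(z)$ is the union of the sets $J_y(o_y)$, together with $u$ if $u$ is closed.

Let $B_0$ be the set of tokens locked in $S$; no other token is closed under any assignment.
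The \emph{skeleton} is the smallest subtree containing $B_0+r$.
Its \emph{nodes} are $r$, the vertices of $B_0$, and the vertices with at least two children in the skeleton.
By Lemma~\ref{lem:few-locked}, the number $\nu$ of nodes is at most $2n/k+1$, so $k\nu=O(n)$.
For a vertex $w$ outside the skeleton, $J_w$ is empty and $F_w$ is the constant $\lambda_S(w)$.
One upward pass computes all these constants.

A \emph{periodic map} is a nondecreasing function $f\colon\mathbb Z\to\mathbb Z$ with $f(z+k)=f(z)+k$.
It is stored as an array of length $k$, and two such maps are composed in $O(k)$ time.
Let $v$ be a skeleton vertex that is not a node, and let $y$ be its skeleton child.
The map
\begin{equation}\label{eq:varphi}
\varphi_v(z)=\Phi\bigl(\{z\}\cup\{F_w:w\neq y\text{ a child of }v\}\bigr)-k[v\in S]
\end{equation}
is periodic, and $F_v=\varphi_v\circ F_y\circ\varphi_v$ and $J_v=J_y\circ\varphi_v$.
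Now let $y$ be a skeleton child of a node, and let $\hat y$ be the first node at or below $y$.
Composing along the path from $y$ to $\hat y$ gives periodic maps $\alpha_y$ and $\beta_y$ with
\[
F_y=\beta_y\circ F_{\hat y}\circ\alpha_y,\qquad J_y=J_{\hat y}\circ\alpha_y.
\]

\begin{lemma}\label{lem:paths}
All the maps $\alpha_y$ and $\beta_y$ can be computed in $O(n)$ total time.
\end{lemma}

\begin{proof}
We show that each $\varphi_v$ is a translation outside a few residue classes.
Let $s_v$ be the total order of the subtrees $T_w$ in~\eqref{eq:varphi}, and let $A$ consist of the residues $\tau(w)$ of their constants.
Note that $\tau(w)\leq|T_w|$.
If $A$ fits and has maximum $a$, then $a\leq s_v$, and $\varphi_v(z)-z$ is constant over all $z$ with residue between $a$ and $k-2-a$.
If $A$ does not fit, then $s_v\geq k-1$.
In both cases, there is an integer $\gamma$ such that $\varphi_v(z)=z+\gamma$ outside at most $2s_v+1$ known residue classes.

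Store a periodic map as $f(z)=H[(z+o)\bmod k]+k\lfloor(z+o)/k\rfloor$, with an array $H$ and an offset $o$.
To replace $f$ by $f\circ\varphi_v$, first evaluate $f\circ\varphi_v$ on the exceptional classes, then add $\gamma$ to $o$, and finally correct the exceptional entries of $H$.
This takes $O(s_v+1)$ time.
Both $\alpha_y$ and $\beta_y$ arise from the identity by such replacements, made in opposite orders.
Since $\sum_vs_v\leq n$, the total time is $O(n+k\nu)$.
\end{proof}

For a skeleton vertex $v$, let $h(v)$ be the largest number of nodes on a downward path from $v$.
The next lemma shows that very low inputs are all equivalent.

\begin{lemma}\label{lem:saturation}
Let $u$ be a node.
\begin{enumerate}[(a)]
\item If $u$ is not closed under an assignment $x$ and $x(p(u),u)\leq-ka$ for an integer $a\geq0$, then $\Gamma x(u,y)\leq-k(a-1)$ for every child $y$.
\item A token $u$ belongs to $J_u(z)$ if and only if it is closed for the input $z$ and the responses $g_y=F_y(0)$. In that case, $F_u(z)=0$ and all $o_y$ are zero. The condition is the same for all $z\leq0$.
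\item For each skeleton child $y$ of $u$, both $F_y(z)$ and $J_y(z)$ are constant on $z\leq-2k\,h(y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use repeatedly that $\Gamma x\leq\eps\leq k-1$.
\begin{enumerate}[(a)]
\item Raising $x(p(u),u)$ to $0$ gives an assignment under which $u$ is still not closed.
By Lemma~\ref{lem:phi}(a), this raises $\Gamma x(u,y)$ by at least $ka$, and the result is less than $k$.
\item Every solution of~\eqref{eq:local} has $o_y\leq0$ and $g_y\leq F_y(0)$.
If $u$ is closed at these upper bounds, they form the greatest solution.
If not, $u$ is closed in no solution.
Closedness depends on $z$ only through $\max(z,0)$.
\item Use induction on $h=h(y)$.
We have $\alpha_y(0)\leq\alpha_y(\eps(u,y))\leq\eps(p(\hat y),\hat y)<k$.
So $z\leq-2kh$ implies $\alpha_y(z)\leq-k(2h-1)$.
By (b), the node $\hat y$ is closed for all such inputs or for none, and in the first case nothing depends on $z$.
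In the second case, (a) shows that its children have inputs at most $-2k(h-1)$.
Their responses and closed sets are constant by induction, and hence so are those of $\hat y$ and $y$.\qedhere
\end{enumerate}
\end{proof}

If a node $u$ has skeleton children, call one with the largest $h$ \emph{heavy} and the others \emph{light}.
Starting at a light child $y$ and always choosing the heavy child at a node gives a path with $h(y)$ nodes.
These paths are disjoint, so
\begin{equation}\label{eq:light}
\sum_{y\text{ light}}h(y)\leq\nu.
\end{equation}
Let $K_u=k(2h'+1)$, where $h'$ is the largest $h(y)$ of a light child of $u$, or zero if there is none.

Call $u$ \emph{transparent} if it has a heavy child $y$ and $u\notin J_u(0)$.
For a transparent $u$ and $z\leq-K_u$, Lemma~\ref{lem:saturation} shows that all light children give their constant responses.
Defining $\varphi_u$ by~\eqref{eq:varphi} with these constants, we obtain
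\begin{equation}\label{eq:tail}
o_y=\varphi_u(z),\qquad F_u(z)=\varphi_u\bigl(F_y(\varphi_u(z))\bigr)\qquad(z\leq-K_u).
\end{equation}
If $u$ is not transparent, $F_u$ is constant on $z\leq-K_u$.
It therefore suffices to tabulate $F_u$ for $z\geq-K_u$.

\subsection{Computing the Jammed Tokens}

We apply Algorithm~\ref{alg:table} to the nodes from the leaves upwards.
Its evaluations of the functions $F_y$ are called \emph{queries}; they are implemented in Lemma~\ref{lem:queries}.
One execution of the body of the last loop is a \emph{step}.

\begin{algorithm}[t]
\caption{Tabulating the response of a node $u$}\label{alg:table}
$z\gets\eps(p(u),u)$\;
For each skeleton child $y$, set $g_y\gets F_y(\eps(u,y))$ and make $y$ active\;
\While{$z\geq-K_u$ and $u$ is a token closed for $z$ and the current responses}{
Record that $u\in J_u(z)$ and $F_u(z)=0$; set $z\gets z-1$\;
}
\While{$z\geq-K_u$}{
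Compute $o_y=\Gamma x(u,y)$ for all active $y$ from $z$ and the current responses\;
Set $g_y\gets F_y(o_y)$ for all active $y$\;
Retire every active light child $y$ with $o_y\leq-2k\,h(y)$\;
\If{no response changed}{
Record $F_u(z)=\Gamma x(u,p(u))$ and the inputs of the active children; set $z\gets z-1$\;
}
}
\end{algorithm}

\begin{lemma}\label{lem:table}
Algorithm~\ref{alg:table} is correct, and its successive queries to each child are nonincreasing.
It makes $O\bigl(k+k\sum_yh(y)\bigr)$ queries, where the sum is over the light children of $u$.
Apart from the queries and an initial $O(\deg u)$, its running time obeys the same bound.
\end{lemma}

\begin{proof}
We prove correctness by monotonicity and then bound the time for which a light child stays active.

The first loop is correct by Lemma~\ref{lem:saturation}(b).
In the second loop, induction shows that all inputs and responses only decrease and that they stay at or above the greatest solution of~\eqref{eq:local} for the current $z$.
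A retired child has reached its constant response, by Lemma~\ref{lem:saturation}(c).
When a step changes no response, we therefore have a solution of~\eqref{eq:local}, and it is the greatest one.

The responses of the retired children and of the children outside the skeleton are kept in one summary.
With prefix and suffix summaries, a step takes time proportional to one plus the number of active children.
A test in the first loop takes constant time, given the three largest responses.
There are $O(K_u)$ values of $z$, and each takes at most two steps once all light children have retired.
It remains to show that a light child $y$ is active for $O(kh)$ steps, where $h=h(y)$.

Consider the steps in which $y$ is active and does not retire.
By Lemma~\ref{lem:saturation}(a), they have $z>-k(2h+1)$, so $O(kh)$ of them decrease $z$.
At the start of such a step, let $Y$ consist of $z$, the responses of all children other than $y$, and three zeros.
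The \emph{profile} of $Y$ consists of its quotient sum $Q$, its two largest remainders, and its three smallest remainders.
Since $-2kh<o_y=\Phi(Y)-k[u\in S]<k$, Lemma~\ref{lem:phi}(c) confines the nonincreasing number $Q$ to $O(h)$ values.
While $Q$ is constant, every quotient is constant and every remainder is nonincreasing.
Each of the five recorded remainders then changes fewer than $k$ times.
So the profile changes $O(kh)$ times in total.

Suppose that the profile is the same at two moments.
The two members with the largest remainders at the later moment had the same remainders earlier, since remainders only decrease.
Likewise, the three members with the smallest remainders at the earlier moment have the same remainders later.
Hence, deleting any one fixed member of $Y$ leaves the same summary at both moments.

Now take three consecutive steps that start with the same profile.
The first two compute the same $o_y$, so $g_y$ is the same at the start of the second and of the third.
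By the preceding paragraph, the second and third steps compute the same input for every active child.
Thus, the third step changes no response and decreases $z$.
The number of steps is therefore bounded by a constant times one plus the number of profile changes and decreases of $z$, which is $O(kh)$.
\end{proof}

\begin{lemma}\label{lem:queries}
All queries can be answered in constant time each, plus $O(k\nu)$ time in total.
\end{lemma}

\begin{proof}
We skip over a table permanently once the queries have fallen below its range.
For each skeleton child $y$ of a node, keep a \emph{cursor} $(\alpha,w,\beta)$, where $w$ is a node and $\alpha,\beta$ are periodic maps.
Its invariant is that $F_y(z)=\beta(F_w(\alpha(z)))$ for all $z$ not exceeding the latest query to $y$.
The initial cursor is $(\alpha_y,\hat y,\beta_y)$.

To answer a query $z$, repeat the following while $w$ is transparent and $\alpha(z)<-K_w$.
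Let $(\alpha',w',\beta')$ be the cursor of the heavy child of $w$.
Discard it, and replace the cursor of $y$ by
\[
(\alpha'\circ\varphi_w\circ\alpha,\ w',\ \beta\circ\varphi_w\circ\beta').
\]
The last query made to the heavy child of $w$ was $\varphi_w(-K_w)$, which is at least $\varphi_w(\alpha(z))$.
So the invariant is preserved by~\eqref{eq:tail}.
After these replacements, the answer is $\beta(F_w(\max(\alpha(z),-K_w)))$, which is read from the table of $w$.

At most one cursor points to any node at any time, and none points to $w$ after a replacement at $w$.
Hence, a discarded cursor is never needed again, and there are at most $\nu$ replacements.
Each takes $O(k)$ time, as does the computation of each $\varphi_w$ from the final summary at $w$.
\end{proof}

\subsection{Running Time and Proof of the Decision Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:decision}]
We compute the tables upwards and read off the jammed tokens downwards.
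The values $\eps=x_S$, the set $B_0$, the skeleton, and the constants outside the skeleton take $O(n)$ time.
By Lemmas~\ref{lem:paths}, \ref{lem:table} and~\ref{lem:queries} and by~\eqref{eq:light}, all tables take $O(n+k\nu)=O(n)$ time.
All numbers involved are $O(kn)$ in absolute value.

Start at $r$ with input $0$.
At a node $u$ with input $z$, the table entry for $\max(z,-K_u)$ tells whether $u$ is closed.
If it is, every skeleton child gets input $0$.
Otherwise, if $z\geq-K_u$, the active children get their recorded inputs, and if $z<-K_u$, the heavy child gets $\varphi_u(z)$.
Each remaining light child $y$ gets $-2k\,h(y)$, which yields the same closed set as its true input by Lemma~\ref{lem:saturation}(c).
We pass the input of each child $y$ through $\alpha_y$ and continue at $\hat y$.
This finds $J_r(0)$ in $O(n)$ time, and $J_r(0)=J(S)$ by Theorem~\ref{thm:fixed}.
We compute $J(S')$ in the same way and test the conditions of Theorem~\ref{thm:char}.
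\end{proof}

\section{Finding a TS-Sequence}\label{sec:construction}

We now carry out the releases of Section~\ref{sec:release} economically.
The tokens that are not locked are released during one traversal of the tree.
At most $n/k$ releases remain, and we perform them with only $O(n/k)$ tokens in each component.

\subsection{Elementary Procedures}

We first record the cost of Lemmas~\ref{lem:assemble} and~\ref{lem:reroot}.
Keep a list of the $t$ tokens.
For each vertex, store its parent, $\delta$, $\tau$, and whether it is tall or a gap.
By~\eqref{eq:big}, the tall children of a vertex are those with big $\tau$, except possibly the last, so no sorting is needed.
These data take $O(|P|)$ time to initialize.

Moving the root from $r$ to an adjacent $r'$ changes the data only at these two vertices and their neighbors, and the update takes $O(\deg r+\deg r')$ time.
A cell is full exactly when its gap is occupied.
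So the full cells, the positive slacks of the branches, and the path used in a draw are found from the token list in $O(t)$ time.
Consequently, moving the root anywhere in $P$ takes $O((t+1)|P|)$ slides and time.
One move across an edge, one use of Lemma~\ref{lem:assemble}, or one exchange in Lemma~\ref{lem:join} takes $O(|P|)$ time, including initialization.

\begin{lemma}\label{lem:unlocked}
A configuration of $(P,r)$ without locked tokens reaches a tidy set in $O(|P|^2)$ slides, which can be found in $O(|P|^2)$ time.
\end{lemma}

\begin{proof}
We release the tokens in depth-first preorder, taking $P$ as the whole tree and keeping every component tidy.
No token is ever closed, because $x_B\leq\eps$ by Lemma~\ref{lem:release}(a).
When $v$ is released, the adjacent components below $v$ have no tokens, so they are tidy for every root.
The component above $v$ contains $r$ and all tokens released so far, and its current root is the last of these tokens, or $r$ if there is none.
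Only this root has to move.
Including its final return to $r$, it follows a depth-first traversal with shortcuts and crosses at most $2|P|$ edges.
Each crossing and each release costs $O(|P|)$.
\end{proof}

Let $M=\lfloor8n/k\rfloor+1$, so that $M=O(n/k)$.
The next lemma shows that $M$ tokens are always plentiful.

\begin{lemma}\label{lem:plenty}
Let $(P,r)$ be a rooted subtree of $T$, and let $W$ be the union of its cells with at least two vertices.
Then $c(r)\leq|W|<M$, and every set $Z$ with $W\subseteq Z\subseteq P$ is a configuration without locked tokens.
\end{lemma}

\begin{proof}
We give each tall vertex its own long path.
A tall vertex $y$ starts a downward path on $\tau(y)\geq(k-1)/2\geq k/4$ vertices, all with positive $\tau$ and hence with $\delta=0$.
Only the top vertex of this path is tall, so the paths of different tall vertices are disjoint.
The number of tall vertices is $c(r)$.
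Thus, $c(r)\leq|W|\leq2c(r)\leq8n/k$.

The set $Z$ contains the tidy set of slack zero, so it is a configuration with $\eps_Z(y)\leq\tau(y)$ for all $y$.
It also contains all tall vertices.
At each vertex, the values of the children therefore fit, and no token is locked.
\end{proof}

Finally, a configuration $Z$ can \emph{follow} a configuration $Y\subseteq Z$, as observed in~\cite{Hoang26}.
When $Y$ slides a token from $u$ to $v$, the set $Z$ makes the same slide if $v\notin Z$ and does nothing otherwise.
The inclusion is preserved, so $Z$ remains a configuration.

\subsection{The Construction}

\begin{proof}[Proof of Theorem~\ref{thm:construction}]
We make $S$ tidy in each component of $T-J(S)$, rooted at its least vertex, in three phases.
Doing the same for $S'$ and applying Lemma~\ref{lem:join} then gives the TS-sequence, at an additional cost of $O(n^2)$.
The current configuration is denoted by $Z$.

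\paragraph{Tokens that are not locked.}
Let $B$ be the set of tokens locked in $S$, and apply Lemma~\ref{lem:unlocked} in each component of $T-B$.
This costs $O(n^2)$ and shows that $B$ is admissible.

\paragraph{Locked tokens.}
We keep $B$ admissible and keep $Z$ reachable from $S$ by slides that fix $B$.
We also maintain a configuration $Y$ with $B\subseteq Y\subseteq Z$ such that, for every component $P$ of $T-B$,
\begin{equation}\label{eq:invariant}
Y\cap P\text{ is tidy for some root, and }|Y\cap P|=\min(|S\cap P|,M).
\end{equation}
All slides are planned for $Y$, and $Z$ follows.
To establish~\eqref{eq:invariant}, start with $Y=Z$ and \emph{trim} each component: while it has more than $M$ tokens of $Y$, delete from $Y$ the gap of a deepest full cell.
Such a cell exists by Lemma~\ref{lem:plenty}, and the result is tidy.

The root of $Y\cap P$ can be moved anywhere in $P$ by Lemma~\ref{lem:reroot}.
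Indeed, either $Y\cap P=Z\cap P$, which has no jammed vertex, or $|Y\cap P|=M$, which gives positive slack for every root.
Suppose that the root is moved to a neighbor $y$ of some $v\in B$.
Then the value of $y$ at $v$ in $Y$ is $\max(x_B(y,v),0)$.
In the first case, this is Lemma~\ref{lem:sound}.
In the second, both numbers are zero, because $|S\cap P|\geq M>c(y)$.

Compute $x_B$.
If all tokens of $B$ are closed, then $B=J(S)$ by Lemma~\ref{lem:release}, and the phase ends.
Otherwise, choose $v\in B$ that is not closed, and move the roots of the adjacent components to the neighbors of $v$.
Now $v$ is not locked in $Y$.
Remove $v$ from $B$, apply Lemma~\ref{lem:assemble} to $Y$ in the merged component, trim, and repeat.
The new set $B$ is admissible by Lemma~\ref{lem:release}(b).
Condition~\eqref{eq:invariant} is restored, since $Y$ and $Z$ agree on the merged component unless one of its parts already had $M$ tokens of $Y$.

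The components adjacent to $v$ have total order less than $n$, so one release costs $O(Mn)$ slides and time.
By Lemma~\ref{lem:few-locked}, there are at most $n/k$ releases.
With the final computation of $x_B$, this phase costs $O(n+n^3/k^2)$.

\paragraph{The remaining tokens.}
For each component $P$ of $T-J(S)$, move the root of $Y\cap P$ to the least vertex of $P$.
If $Y\cap P=Z\cap P$, we are done with $P$.
Otherwise, $|Y\cap P|=M$.
Extend the set $W$ of Lemma~\ref{lem:plenty} to a set $W'\subseteq P$ of size $M$.
By Lemmas~\ref{lem:unlocked} and~\ref{lem:join}, $O(|P|^2)$ slides lead from $W'$ to $Y\cap P$.
We apply them to $Y$ in reverse, with $Z$ following.
Afterwards, $Z\cap P$ contains $W$, so it has no locked token, and Lemma~\ref{lem:unlocked} makes it tidy.
This phase costs $O(n^2)$ in total.
\end{proof}

\section{A Matching Lower Bound}\label{sec:lower}

We construct a tree in which two arms must be opened alternately, each time using nearly all the tokens that have been freed so far.

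\subsection{The Tree}

Let $k\geq3$ and $\ell\geq1$, and put $L=2\ell+1$.
An \emph{arm} consists of \emph{units} $1,\dots,L$.
Unit $i$ has a path $b_ie_id_i$, a pendant path on $k-1$ new vertices attached to $b_i$, and two pendant paths on $k-2$ new vertices each attached to $d_i$.
For $i<L$, the vertex $d_i$ is adjacent to $b_{i+1}$.
The tree $T$ consists of two arms whose vertices $b_1$ are joined through a \emph{bridge}, a path on $\ell k$ new vertices numbered $1,\dots,\ell k$.
It has maximum degree four and order $\ell k+2L(3k-2)\leq19\ell k$.

In both arms, the configuration $S$ occupies every $b_i$, every $d_i$, and every $e_i$ with $i$ even.
On the bridge, it occupies the $\ell+1$ positions $1,k,2k,\dots,\ell k$.
Each component of holes has fewer than $k$ vertices, so $S$ is a $k$-PVC.
Figure~\ref{fig:arm} shows the start of an arm.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=11mm,y=8mm,
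v/.style={circle,draw,fill=white,inner sep=0pt,minimum size=3.2mm},
t/.style={v,fill=black}]
\draw[dashed] (-1.4,0)--(0,0);
\draw (0,0)--(8,0);
\draw[dashed] (8,0)--(9,0);
\node[above] at (-1,0) {\small bridge};
\foreach \i/\x in {1/0,2/3,3/6}{
  \draw (\x,0)--(\x,-2);
  \draw (\x+1.65,-1)--(\x+2,0)--(\x+2.35,-1);
  \node[t,label=above:{$b_{\i}$}] at (\x,0) {};
  \node[v,label=above:{$e_{\i}$}] at (\x+1,0) {};
  \node[t,label=above:{$d_{\i}$}] at (\x+2,0) {};
  \node[v] at (\x,-1) {};
  \node[v] at (\x,-2) {};
  \node[v] at (\x+1.65,-1) {};
  \node[v] at (\x+2.35,-1) {};
}
\node[t] at (4,0) {};
\end{tikzpicture}
\caption{The first three units of an arm for $k=3$, with the tokens of $S$ in black. A token can cross from $d_i$ to $b_{i+1}$ only if three tokens stay behind in unit $i$, but an odd unit starts with two.}
\label{fig:arm}
\end{figure}

\begin{lemma}\label{lem:no-jam}
The configuration $S$ has no jammed vertex.
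\end{lemma}

\begin{proof}
We first show that only the vertices $d_i$ can be jammed, and then we find a spare token for the first jammed one.
The values at $b_i$ are $k-1$, at most $1$, and $0$, so $b_i$ is not locked.
The tokens $e_i$ and the two end tokens of the bridge have degree two and an occupied neighbor, so they are not locked either.
The tokens at positions $k,2k,\dots,(\ell-1)k$ can slide one position forward, in this order.

Suppose that $J(S)\neq\emptyset$, and let $a$ be least such that $d_{a+1}$ is jammed in some arm, which we call the left arm.
Let $P$ be the component of $T-J(S)$ containing the bridge, rooted at the left vertex $e_{a+1}$.
We evaluate the recurrence, starting at the far end of the right arm.
The top vertex of a pendant path on $j\leq k-1$ vertices has $\tau=j$, and $\delta$ vanishes on all pendant paths.
\begin{itemize}
\item In the right arm, the positive numbers $\tau(y)$ of the children are $k-2,k-2$ at $d_i$ and $k-1,1$ at $b_i$. Both vertices have $\delta=1$. Each $e_i$ has $\delta=0$ and $\tau=1$.
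\item Along the bridge, $\tau$ runs through $1,2,\dots,k-1,0$ exactly $\ell$ times, so the bridge contributes $\ell$ to the sum of the numbers $\delta$.
\item In the left arm, the positive numbers are $k-1$ at $b_i$ and $k-2,k-2,1$ at $d_i$. So $\delta(b_i)=1$ and $\delta(d_i)=2$. Again, each $e_i$ has $\delta=0$ and $\tau=1$.
\end{itemize}
If $m$ is the number of vertices $b_i$ and $d_i$ in $P$, then $c(e_{a+1})=m+\ell+a$.
In both arms, $P$ contains all $e_i$ with $i\leq a+1$.
Hence,
\[
|S\cap P|\geq m+(\ell+1)+2\lfloor(a+1)/2\rfloor>c(e_{a+1}).
\]
By Theorem~\ref{thm:char}, slides within $P$ reach a tidy set of positive slack, which occupies $e_{a+1}$.
The only positive values at $d_{a+1}$ are then $k-2$ and $k-2$.
So $d_{a+1}$ is not locked, a contradiction.
\end{proof}

\subsection{The Length of a TS-Sequence}

By Lemma~\ref{lem:no-jam}, there is a configuration $S'$ reachable from $S$ in which the vertex $d_L$ of the first arm does not carry a locked token.

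\begin{lemma}\label{lem:long}
Every TS-sequence from $S$ to $S'$ has at least $k\ell^3$ slides.
\end{lemma}

\begin{proof}
We find $\ell+1$ moments at which the two arms alternately hold many extra tokens.
Fix a TS-sequence and an arm.
At each moment, let $G_i$ be the number of tokens in units $i,\dots,L$ minus its initial value, and call $G_1$ the \emph{gain} of the arm.
We say that $d_i$ \emph{opens} when it first fails to carry a locked token; its token has not moved up to that moment.
The vertex $b_i$ with its pendant path always holds a token, and so does $d_i$ with its two pendant paths, since $2k-3\geq k$.

\paragraph{Opening $d_{2p+1}$ requires gain $p+1$.}
Immediately after a slide from $d_i$ to $b_{i+1}$, the values at the hole $d_i$ fit.
Among $\{e_i\}$ and the two pendant paths of $d_i$, at least two must therefore contain a token.
So unit $i$ has at least three tokens, whereas it started with $3-[i\text{ is odd}]$.
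Consequently, at the first moment when $G_{i+1}$ equals a given $g\geq1$, we have $G_i\geq g+[i\text{ is odd}]$.

Let $i=2p+1$.
When $d_i$ opens, its pendant paths are still empty, so $e_i$ is occupied.
Together with the token on $b_i$ or its pendant path, this gives $G_i\geq1$.
Applying the preceding inequality to units $2p,\dots,1$ shows that the gain has reached $p+1$ by this moment.

\paragraph{Until $d_{2p+1}$ opens, the gain is at least $-p$.}
Units $1,\dots,2p$ always hold at least $4p$ tokens and initially hold $5p$.
The part of unit $2p+1$ before $d_{2p+1}$ always holds at least its initial single token.
The number of tokens at and beyond $d_{2p+1}$ has not changed.

\paragraph{The arms alternate.}
The bridge always holds at least $\ell$ tokens, so the two gains sum to at most one.
Since $d_L$ opens in the first arm, that arm reaches gain $\ell+1$ at some moment $t_{\ell+1}$.
Suppose that one arm has gain $p+1$ at a moment $t_{p+1}$, where $1\leq p\leq\ell$.
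The other arm then has gain at most $-p$, so its vertex $d_{2p-1}$ has opened.
Hence, that arm had gain $p$ at some moment $t_p<t_{p+1}$.
This defines $t_1<\dots<t_{\ell+1}$.

Consider one of the $\ell k+1$ edges on the path between the two vertices $b_1$.
Let it have $j$ bridge vertices on the side of the arm with gain $p$ at $t_p$.
Let $A$ be the initial number of tokens in an arm, so that $|S|=2A+\ell+1$.
At $t_p$, this side holds at least $A+p+\lfloor j/k\rfloor$ tokens.
At $t_{p+1}$, the other side holds at least $A+p+1+\lfloor(\ell k-j)/k\rfloor$ tokens.
The two floors sum to at least $\ell-1$, so at least $2p-1$ slides use the edge between these moments.
Summing over the edges and over $p$ gives at least $(\ell k+1)\ell^2$ slides.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We give one example for each term of the bound.
If $n\geq19k$, take $\ell=\lfloor n/(19k)\rfloor$.
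Lemma~\ref{lem:long} then gives $\Omega(n^3/k^2)$ slides on a tree of order at most $n$.
If $n<19k$, this term is $O(n)$ and can be ignored.

For the quadratic term, we use a path, as in~\cite{Demaine}.
Number its vertices $1,\dots,n$, let $q=\lfloor n/4\rfloor$, and place holes at $1,3,\dots,2q-1$.
Starting with the last hole, move each hole forward by $n-2q+1$ positions.
No two holes are ever adjacent, so all slides are legal.
A slide changes the sum of the hole positions by one, so every TS-sequence between the two end configurations has at least $q(n-2q+1)=\Omega(n^2)$ slides.
The larger of the two bounds proves the theorem.
\end{proof}

\section{Concluding Remarks}\label{sec:conclusion}

Reachability between $k$-PVCs of a tree under Token Sliding is decidable in $O(n)$ time, uniformly in $k$.
For every $k\geq3$, the worst-case number of slides is $\Theta(n^2+n^3/k^2)$, and a sequence within this bound can be found in time of the same order.
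Together with the result of Demaine et al.~\cite{Demaine} for $k=2$, this determines the worst-case length for all $n$ and $k$ up to an absolute constant.

Our construction is optimal in the worst case, but it need not be short on a particular instance.
We do not know the complexity of finding a shortest TS-sequence on trees for fixed $k\geq3$.
It would also be interesting to know whether the linear-time algorithm extends to graphs of tree-like structure, such as block graphs and cactus graphs.

\end{document}
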